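\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{{\rm P}}
\newcommand{\free}{{\rm F}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Gaussian domination and the two-point function plateau\\
for the hierarchical $|\varphi|^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Park and Slade (arXiv:2405.17344) on the
finite-volume two-point function of the weakly coupled hierarchical $|\varphi|^4$
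model. We cover all dimensions $d\ge4$, any number of components, free and periodic
boundary conditions, the whole critical window, and the Gaussian regime above it.
The original proof starts from the renormalisation group flow of Michta, Park and
Slade and extends it to include observable fields. We start from the same flow and
leave it unchanged. In place of the extension we compare the conditional law of a
block average with a Gaussian, and we control large fields by Gaussian domination,
which for this model follows from H\"older's inequality.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In dimensions $d\ge4$, the critical two-point function of the $|\varphi|^4$ spin
model is expected to decay like the Green function, as $|x|^{-(d-2)}$. In a box of
volume $V$ this decay can stop at a height of order $V^{-1/2}$, with a logarithmic
factor when $d=4$. The flat part is called the \emph{plateau}. Where it occurs
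depends on whether the boundary condition is periodic (PBC) or free (FBC).

On high-dimensional tori, plateaus have been established for weakly self-avoiding
walk \cite{Sla}, percolation \cite{HMS} and the Ising model \cite{LPS}. Park
\cite{Par} has treated the weakly coupled $|\varphi|^4$ model on the torus, at the
infinite-volume critical point, for all $d\ge4$.

More is known for the \emph{hierarchical} model. Michta, Park and Slade \cite{MPS},
building on \cite{BBS}, constructed its renormalisation group (RG) flow and found
the law of the average field in the critical windows for both boundary conditions.
Park and Slade \cite{PS} then determined the two-point function. Their proof adds
observable fields to the flow of \cite{MPS}. This calls for larger spaces and new
norms, in which the stability and contraction estimates for the RG map must be
established again \cite[Sections~3--5 and Appendix~A]{PS}.

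We show that the flow without observables, called the \emph{bulk} flow, already
determines the two-point function. The proof rests on three facts:
\begin{itemize}
\item Consider the averages of the field over the nested blocks around the origin.
The two-point function is an explicit linear combination of the variances of their
increments and the variance of the last average.
\item Given the average over a block, the next increment has a Gaussian law
reweighted by a function that the bulk flow describes. The weight is nearly
constant unless the average is large.
\item By Gaussian domination, large averages are rare at every scale.
\end{itemize}
The same comparison with a Gaussian gives the infinite-volume limit. Like
\cite{PS}, we take the bulk flow from \cite{MPS} and do not reprove it. What we need
is stated in Theorem~\ref{thm:bulk}, which concerns only block partition functions
in a constant background field. No result proved in \cite{PS} is used.

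The tools are classical. Gaussian domination is due to Fr\"ohlich, Simon and
Spencer \cite{FSS}, and was developed for long-range interactions in \cite{FILS}.
We prove the hierarchical case directly, with an iterated H\"older inequality of the
kind used in \cite{Fin}. The study of hierarchical models through the laws of block
spins goes back to Bleher and Sinai \cite{BS}; see also \cite{BM,GK} for
large-scale limits and correlation functions. The closest method is that of
Bauerschmidt and Bodineau \cite{BB}, who combine conditional fluctuation measures
with the bulk flow of \cite{BBS} to estimate a spectral gap. Such measures are also
used for the hierarchical sinh-Gordon model in \cite{ABHZ}. Both of those works
need convexity estimates for the effective potential at large fields. Gaussian
domination allows us to do without them.

\medskip\noindent
Notation: Positive constants $c,C$ depend only on $d,n,L$. Constants $c',C'$ may
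also depend on $g$ and on the chosen sequence of parameters, but not on the volume,
scale or site. We write $f\sim f'$ if $f/f'\to1$, and $f\asymp f'$ if
$c'f'\le f\le C'f'$. For a matrix $M$ we abbreviate $M(o,x)$ to $M(x)$, where $o$
is the origin.

\subsection{The model}

\subsubsection{The hierarchical Laplacian and Green function}

Fix integers $d\ge4$, $n\ge1$ and $L\ge2$. Let $\Lambda_N=\{0,\dots,L^N-1\}^d$ and
$\Lambda_\infty=\bigcup_N\Lambda_N$. For $0\le j\le N$, the \emph{$j$-blocks} are the
translates of $\Lambda_j$ that tile $\Lambda_N$. We write $B_j(x)$ for the $j$-block
containing $x$, and $j_{xy}$ for the least $j$ with $B_j(x)=B_j(y)$. Let $Q_j$ be
the operator that averages over $j$-blocks, and let $P_j=Q_{j-1}-Q_j$. Then
$P_1,\dots,P_N,Q_N$ are mutually orthogonal projections with sum $1$.

The Laplacian with boundary condition $*\in\{\per,\free\}$ is given by
\begin{equation}
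 -\Delta^*_N=\sum_{j=1}^N L^{-2(j-1)}P_j+\theta_NQ_N,
 \qquad
 \theta_N=\begin{cases}0&(*=\per)\\ qL^{-2N}&(*=\free),\end{cases}
\end{equation}
where $q=(1-L^{-d})/(1-L^{-(d+2)})\in(0,1)$. With
$\gamma_j(a)=(L^{-2(j-1)}+a)^{-1}$, we define
\begin{equation}
 \C_{a,\le N}=\sum_{j=1}^N\gamma_j(a)P_j,\qquad
 \C^*_{a,N}=\C_{a,\le N}+\frac{Q_N}{a+\theta_N},\qquad
 \C_{0,\infty}=\sum_{j=1}^\infty\gamma_j(0)P_j .
\end{equation}
Thus $\C^*_{a,N}=(-\Delta_N^*+a)^{-1}$, and $\C_{0,\infty}$ is the massless Green
function on $\Lambda_\infty$.

\subsubsection{The hierarchical $|\varphi|^4$ model}

For $g>0$ and $\nu\in\R$, let $\avg{\cdot}^*_{\nu,N}$ be the expectation for fields
$\varphi:\Lambda_N\to\R^n$ with density proportional to $e^{-H^*_{\nu,N}}$, where
\begin{equation}
 H^*_{\nu,N}(\varphi)=\tfrac12(\varphi,-\Delta^*_N\varphi)
 +\sum_{x\in\Lambda_N}\big(\tfrac14g|\varphi_x|^4+\tfrac12\nu|\varphi_x|^2\big).
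\end{equation}
The \emph{two-point function} is
$G^*_{\nu,N}(x)=\avg{\varphi_o^{(1)}\varphi_x^{(1)}}^*_{\nu,N}$, where the
superscript denotes the first component.

\subsubsection{The effective critical points and critical windows}

For large $L$ and small $g$, let $\nu_c$ be the infinite-volume critical point, and
let $A_d>0$ and $g_\infty=g+O(g^2)$ be the constants of \cite[Section~1.4]{MPS}.
With $B=(n+8)(1-L^{-d})$ and $\hat\gamma=\frac{n+2}{n+8}$, set
\begin{equation}
\begin{array}{llll}
 v_N=A_4(N\log L^2)^{\hat\gamma}L^{-2N},& w_N=(BN)^{-1/2}v_N,&
 h_N=(BN)^{1/4}L^{-N}&(d=4),\\[4pt]
 v_N=A_dL^{-2N},& w_N=A_dg_\infty^{1/2}L^{-dN/2},&
 h_N=g_\infty^{-1/4}L^{-dN/4}&(d>4).
\end{array}
\end{equation}
The \emph{effective critical points} are $\nu^\per_{c,N}=\nu_c$ and the value
$\nu^\free_{c,N}=\nu_c-qv_N(1+o(1))$ specified in \cite[Section~1.4]{MPS}.

We also use the sizes of the Gaussian fluctuation and of the effective coupling at
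scale $j$:
\begin{equation}
 \ell_j=L^{-(d-2)j/2},\qquad
 \eps_j=\begin{cases}g/(1+gj)&(d=4)\\ gL^{-(d-4)j}&(d>4).\end{cases}
\end{equation}
For $g\le1$, the sequence $\eps_j$ decreases from $g$ to $0$, it satisfies
$\eps_{j-1}\le C\eps_j$, and $\eps_j\ell_j^{-4}$ is increasing. Whenever a site $x$
is under discussion we write
\[
 k=j_{ox},\qquad\text{so that}\qquad
 c\ell_k^2\le(|x|\vee1)^{-(d-2)}\le C\ell_k^2 .
\]

\subsection{Main results}

The following are Theorems~1.3 and~1.6 of \cite{PS}. In both, each $o(1)$ tends to
zero as $N\to\infty$ uniformly in $x\in\Lambda_N$. As in \cite{PS}, no uniformity in
$s$ is claimed.

\subsubsection{The plateau in the critical window}

The height of the plateau is described by the profile
\begin{equation}
 f_n(s)=\frac{\int_{\R^n}|y|^2e^{-\frac14|y|^4-\frac s2|y|^2}dy}
 {n\int_{\R^n}e^{-\frac14|y|^4-\frac s2|y|^2}dy}\qquad(s\in\R).
\end{equation}

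\begin{theorem}\label{thm:plateau}
Let $d\ge4$ and $n\ge1$. Take $L$ large enough, and then $g>0$ small enough. There
is a function $\alpha_\infty:\Lambda_\infty\to\R$ with
\begin{equation}\label{eq:alpha}
 |\alpha_\infty(x)|\le C\eps_k\ell_k^2
\end{equation}
such that $G_\infty=\C_{0,\infty}+\alpha_\infty$ satisfies
$G_\infty(x)\asymp(|x|\vee1)^{-(d-2)}$ and, for $*\in\{\per,\free\}$ and $s\in\R$,
\begin{equation}\label{eq:plateau}
 G^*_{\nu^*_{c,N}+sw_N,N}(x)=G_\infty(x)\big(1+o(1)\big)+f_n(s)h_N^2\big(1+o(1)\big).
\end{equation}
\end{theorem}

The bound \eqref{eq:alpha} contains the two properties of $\alpha_\infty$ stated in
\cite{PS}: it is $O(g)$ uniformly in $x$, and $|x|^{d-2}\alpha_\infty(x)\to0$ as
$|x|\to\infty$.

\subsubsection{No plateau in the Gaussian regime}

\begin{theorem}\label{thm:gauss}
Take $d,n,L,g$ and $\alpha_\infty$ as in Theorem~\ref{thm:plateau}, and let
$s_N\to s>0$. Then
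\begin{align}
 G^\per_{\nu^\per_{c,N}+s_Nv_N,N}(x)
 &=\big(\C^\per_{sL^{-2N},N}(x)+\alpha_\infty(x)\big)\big(1+o(1)\big),\\
 G^\free_{\nu^\free_{c,N}+s_Nv_N,N}(x)
 &=\big(\C^\free_{(s-q)L^{-2N},N}(x)+\alpha_\infty(x)\big)\big(1+o(1)\big).
\end{align}
\end{theorem}

\subsection{Guide to the paper}

In Section~\ref{sec:reduction} we state the input from \cite{MPS} and reduce both
theorems to a single formula, Theorem~\ref{thm:key}. Section~\ref{sec:GD} proves
Gaussian domination. Section~\ref{sec:chain} compares the block averages with a
Gaussian Markov chain and proves Theorem~\ref{thm:key}.
Appendix~\ref{app:cov} contains three elementary facts about the Green function.

\section{Reduction of the main results}\label{sec:reduction}

Call a sequence $\nu^{(N)}$, together with a boundary condition,
\emph{admissible} if it has one of the forms
\[
 \text{(W)}\quad \nu^{(N)}=\nu^*_{c,N}+sw_N\quad(s\in\R),
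 \qquad\quad
 \text{(G)}\quad \nu^{(N)}=\nu^*_{c,N}+s_Nv_N\quad(s_N\to s>0).
\]
In both cases $\nu^{(N)}\to\nu_c$. We fix an admissible sequence and write
$\avg{\cdot}_N$, $\|\cdot\|_p$ and $G_N$ for its expectation, $L^p$ norm and
two-point function. Let $\Phi_j=(Q_j\varphi)_o$ be the average of $\varphi$ over
$\Lambda_j$, and let
\[
 S_N=\avg{(\Phi_N^{(1)})^2}_N .
\]

\subsection{The bulk flow}

For any $a>-L^{-2(N-1)}$, put $U(y)=\frac14g|y|^4+\frac12(\nu-a)|y|^2$. Then
\begin{equation}\label{eq:H}
 H^*_{\nu,N}(\varphi)=\sum_{j=1}^N\frac{(P_j\varphi,P_j\varphi)}{2\gamma_j(a)}
 +\tfrac12(a+\theta_N)L^{dN}|\Phi_N|^2+\sum_{x\in\Lambda_N}U(\varphi_x).
\end{equation}
We regard $P_1\varphi,\dots,P_N\varphi,\Phi_N$ as coordinates for $\varphi$. The
Gaussian weight of $P_1\varphi,\dots,P_j\varphi$ factorises over $j$-blocks. So
integration of these coordinates produces, for each $j$-block on which $\varphi$ has
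average $y$, a constant times
\begin{equation}\label{eq:z}
 z_j(y)=\E\exp\Big(-\sum_{x\in\Lambda_j}U(y+\psi_x)\Big)\qquad(y\in\R^n).
\end{equation}
Here $\psi$ is centred Gaussian, with independent components of covariance
$\C_{a,\le j}$, and $z_0=e^{-U}$. The bulk flow describes these functions.

\begin{theorem}[Michta, Park and Slade \cite{MPS}]\label{thm:bulk}
Let $d\ge4$ and $n\ge1$. Take $L$ large enough, and then $g>0$ small enough. For
each admissible sequence there are numbers $a_N$ with the following properties.
\begin{enumerate}
\item[(i)] $(a_N+\theta_N)L^{dN}h_N^2\to s$ in case (W), and
$(a_N+\theta_N)L^{2N}\to s$ in case (G).
\item[(ii)] Let $N$ be large, $(\nu,a)=(\nu^{(N)},a_N)$ and $0\le j\le N$. Then
$z_j(\ell_jy)$ is a positive constant multiple of
\[
 F_j(y)=e^{-V_j(y)}+K_j(y),\qquad V_j(y)=\tfrac14\tau_j|y|^4+\tfrac12\mu_j|y|^2,
\]
where $K_j$ is smooth and even, $c\eps_j\le\tau_j\le C\eps_j$, $|\mu_j|\le C\eps_j$,
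and
\[
 |K_j(0)|+\|D^2K_j(y)\|\le C\eps_j,\qquad
 |K_j(y)|\le C\eps_j^{1/2}e^{-c\eps_j|y|^4}\qquad(y\in\R^n).
\]
\item[(iii)] $\tau_N(h_N/\ell_N)^4\to1$.
\end{enumerate}
\end{theorem}

This is a rescaled and weakened form of the results of \cite{MPS} from which
\cite{PS} also starts (see \cite[Sections~2.2, 3.3 and~4.1]{PS}, whose references
to \cite{MPS} we follow). The correspondence is as follows.

The number $a_N$ is the renormalised mass, which solves
$\nu_{1,N}(a)+a=\nu^{(N)}$ for the continuous function $\nu_{1,N}$ of \cite{MPS}.
Item (i) is \cite[Proposition~3.9]{MPS}. In case (G), the statement for constant
$s_N$ extends to $s_N\to s$ by the intermediate value theorem. Item (iii) is the
asymptotic formula for the final coupling $g_N$ in
\cite[Theorems~3.1, 3.3 and Lemma~3.10]{MPS}.

For (ii), the flow started from $\nu_{1,N}(a_N)$ stays in the domains of
\cite[Section~5.2]{MPS} up to scale $N$, by \cite[Propositions~6.2 and~6.4]{MPS}.
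The domains are defined in terms of $\rho_j=L^{-(d-4)j}$ and
\[
 \tilde g_0=g,\qquad \tilde g_{j+1}=\tilde g_j-\beta_j\tilde g_j^2,\qquad
 \beta_j=B\big(1+(a_N\vee0)L^{2j}\big)^{-2}\rho_j .
\]
In the domain, the running couplings satisfy $c\tilde g_j\le g_j\le C\tilde g_j$ and
$|\nu_j|\le C\tilde g_j\ell_j^2$. The remainder is $O(n)$-invariant and is at most
$C\tilde g_j^3\rho_j^2$ at zero. For $p=0,2$, its $p$th derivative at the unscaled
field $\varphi$ is at most
\[
 C\tilde g_j^{3/4}\rho_j^{1/2}\,\tilde h_j^{-p}e^{-c|\varphi/\tilde h_j|^4},
 \qquad \tilde h_j=(\tilde g_j\rho_j)^{-1/4}\ell_j .
\]
(The powers of $\rho_j$ in \cite{MPS} are larger.) Since
$\beta_j\le\tilde g_{j+1}^{-1}-\tilde g_j^{-1}\le2\beta_j$, we have
$c\eps_j\le\tilde g_j\rho_j\le C\eps_j$ for $j\le N$; when $d=4$ this uses
$\beta_i\ge B/4$ for $i\le N/2$. The substitution $\varphi=\ell_jy$ now gives (ii),
with $\tau_j=g_j\rho_j$ and $\mu_j=\nu_jL^{2j}$.

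\medskip
We record some immediate consequences. By (ii) and (iii),
$(h_N/\ell_N)^4\asymp\eps_N^{-1}\to\infty$. So (i) gives
$(a_N+\theta_N)L^{2N}\to0$ in case (W). In both cases $a_NL^{2N}$ has a finite limit
which is at least $-q$. From now on $N$ is so large that (ii) holds and
$a_N\ge-L^{-2N}$. Finally, (ii) and Taylor's theorem give
\begin{equation}\label{eq:F}
 e^{-V_j(y)}+|K_j(y)|\le Ce^{-c\eps_j|y|^4},\qquad
 |K_j(y)|\le C\eps_j(1+|y|^2).
\end{equation}

\subsection{The average field}

The next lemma is the computation by which \cite{MPS} obtains the moments of
$\Phi_N$.

\begin{lemma}\label{lem:zero}
We have $S_N\sim f_n(s)h_N^2$ in case (W), and $S_N\sim s^{-1}\ell_N^2$ in case (G).
In both cases $\|\Phi_N\|_8\le C'\eps_N^{-1/4}\ell_N$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}--\eqref{eq:z}, the density of $\Phi_N$ is proportional to
$z_N(y)e^{-\frac12(a_N+\theta_N)L^{dN}|y|^2}$.

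In case (W), the density of $\Phi_N/h_N$ is therefore proportional to
$F_N(yh_N/\ell_N)e^{-\frac12(s+o(1))|y|^2}$. The first factor tends to
$e^{-|y|^4/4}$ by Theorem~\ref{thm:bulk}, and is at most $Ce^{-c|y|^4}$ by
\eqref{eq:F}. In case (G), the density of $\Phi_N/\ell_N$ is proportional to
$F_N(y)e^{-\frac12(s+o(1))|y|^2}$, and $F_N\to1$ boundedly. In each case all moments
converge, by dominated convergence.
\end{proof}

\subsection{Proof of the main results}

Sections~\ref{sec:GD}--\ref{sec:chain} are devoted to the following formula.

\begin{theorem}\label{thm:key}
There is a function $\alpha_\infty$ obeying \eqref{eq:alpha} such that, for every
admissible sequence and uniformly in $x\in\Lambda_N$,
\begin{equation}
 G_N(x)=S_N+\C_{a_N,\le N}(x)+\alpha_\infty(x)+o(\ell_k^2).
\end{equation}
\end{theorem}

To deduce the main results we use the next lemma, proved in
Appendix~\ref{app:cov}.

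\begin{lemma}\label{lem:cov}
Let $x\in\Lambda_N$.
\begin{enumerate}
\item[(a)] We have $\frac12\ell_k^2\le\C_{0,\infty}(x)\le C\ell_k^2$. The difference
$t_N=\C_{0,\infty}(x)-\C_{0,\le N}(x)$ does not depend on $x$, and
$0\le t_N\le C\ell_N^2$.
\item[(b)] If $a,a'\ge-L^{-2N}$, then
$|\C_{a,\le N}(x)-\C_{a',\le N}(x)|\le C|a-a'|L^{N+k}\ell_k^2$.
\item[(c)] If $a=sL^{-2N}-\theta_N$ with $s>0$, then
$\C^*_{a,N}(x)\ge c(1+s)^{-2}\ell_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
By \eqref{eq:alpha} and Lemma~\ref{lem:cov}(a), we have
$\frac14\ell_k^2\le G_\infty(x)\le C\ell_k^2$ for small $g$. With
$D_N=\C_{a_N,\le N}-\C_{0,\le N}$, Theorem~\ref{thm:key} reads
\begin{equation}\label{eq:final}
 G_N(x)=G_\infty(x)+(S_N-t_N)+D_N(x)+o(\ell_k^2).
\end{equation}
Since $\ell_N=o(h_N)$, Lemma~\ref{lem:zero} gives $S_N-t_N\sim f_n(s)h_N^2$.

For PBC, $a_NL^{2N}\to0$, so $D_N(x)=o(\ell_k^2)$ by Lemma~\ref{lem:cov}(b). For FBC,
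$a_NL^{2N}\to-q$, so $|D_N(x)|\le CL^{k-N}\ell_k^2$. For any fixed $r$ this is at
most $CL^{-r}\ell_k^2+C\ell_{N-r}^2$, and $\ell_{N-r}^2=o(h_N^2)$. Hence
$D_N(x)=o(\ell_k^2+h_N^2)$ uniformly in $x$, and \eqref{eq:plateau} follows.
\end{proof}

\begin{remark}
For PBC, the proof gives a second error factor in \eqref{eq:plateau} that does not
depend on $x$. For FBC it gives a bound on that factor which does not depend on $x$,
as does the proof in \cite[Section~2.3]{PS}. The factor itself must then depend on
$x$. Indeed, by \eqref{eq:P}, the values of $D_N$ at $k=N-1$ and at $k=N$ differ by
\[
 |a_N|\big(\gamma_N(a_N)\gamma_N(0)-\gamma_{N-1}(a_N)\gamma_{N-1}(0)\big)L^{-d(N-1)}
 \asymp\ell_N^2 .
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $a=sL^{-2N}-\theta_N$. Then $\C^*_{a,N}(x)=\C_{a,\le N}(x)+s^{-1}\ell_N^2$, and
$(a_N-a)L^{2N}\to0$. By Theorem~\ref{thm:key}, Lemma~\ref{lem:zero} and
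Lemma~\ref{lem:cov}(b),
\[
 G_N(x)=\C^*_{a,N}(x)+\alpha_\infty(x)+o(\ell_k^2).
\]
It remains to check that $\C^*_{a,N}(x)+\alpha_\infty(x)\ge c'\ell_k^2$ for large
$N$. For $k$ above some $k_0(s)$, this follows from Lemma~\ref{lem:cov}(c) and
\eqref{eq:alpha}. For each of the finitely many remaining $x$, the left-hand side
tends to $G_\infty(x)>0$, by Lemma~\ref{lem:cov}(a,b).
\end{proof}

\section{Gaussian domination}\label{sec:GD}

We rescale the block averages and their increments by setting
\begin{equation}
 X_j=\frac{\Phi_j}{\ell_j},\qquad
 \xi_j=\frac{\Phi_{j-1}-\Phi_j}{\ell_{j-1}}=\frac{(P_j\varphi)_o}{\ell_{j-1}} .
\end{equation}
With $\lambda=L^{-(d-2)/2}<1$, they satisfy
\begin{equation}
 X_{j-1}=\lambda X_j+\xi_j .
\end{equation}

\begin{lemma}\label{lem:GD}
For all $g>0$, $\nu\in\R$, $1\le j\le N$ and $t\in\R^n$, and for both boundary
conditions, $\avg{e^{t\cdot\xi_j}}^*_{\nu,N}\le e^{|t|^2}$.
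\end{lemma}

\begin{proof}
Let $A=-\Delta_N^*-\theta_N$. Since $1-Q_i=P_1+\dots+P_i$,
\[
 A=\sum_{i=1}^N(L^{-2(i-1)}-\theta_N)P_i=\sum_{i=1}^N\kappa_i(1-Q_i),
\]
where $\kappa_i=L^{-2(i-1)}-L^{-2i}$ for $i<N$ and $\kappa_N=L^{-2(N-1)}-\theta_N$.
All $\kappa_i$ are positive. With
$p(y)=e^{-\frac14g|y|^4-\frac12(\nu+\theta_N)|y|^2}$, define
\[
 Z(u)=\int e^{-\frac12(\varphi-u,A(\varphi-u))}\prod_xp(\varphi_x)\,d\varphi
 \qquad(u:\Lambda_N\to\R^n).
\]
We claim that $Z(u)\le Z(0)$.

For a block $b$, and vectors $(y_x)_{x\in b}$ with average $\bar y$, completing the
square gives
\[
 e^{-\frac\kappa2\sum_{x\in b}|y_x-\bar y|^2}
 ={\rm const}\int_{\R^n}e^{-\frac\kappa2\sum_{x\in b}|y_x-\psi_b|^2}d\psi_b .
\]
Apply this with $y=\varphi-u$ and $\kappa=\kappa_i$ to every $i$-block, for
$1\le i\le N$, and then integrate over $\varphi$. The result is
\[
 Z(u)={\rm const}\int\prod_{x}R_0\big(\psi_{B_1(x)}+u_x,\dots,\psi_{B_N(x)}+u_x\big)
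 \prod_bd\psi_b ,
\]
where the constant does not depend on $u$, and
$R_0(\psi_1,\dots,\psi_N)=\int p(y)e^{-\frac12\sum_i\kappa_i|y-\psi_i|^2}dy$.

Define $R_i(\psi_{i+1},\dots,\psi_N)$ recursively as the $L^{p_i}(d\psi_i)$ norm of
$R_{i-1}(\psi_i,\dots,\psi_N)$, where $p_i=L^{di}$. We integrate the $\psi_b$ in
order of increasing scale. The variable of an $i$-block $b$ occurs only in the $p_i$
factors with $x\in b$. By H\"older's inequality and the translation invariance of
Lebesgue measure,
\[
 \int\prod_{x\in b}R_{i-1}\big(\psi_b+u_x,\psi_{B_{i+1}(x)}+u_x,\dots\big)\,d\psi_b
 \le\prod_{x\in b}R_i\big(\psi_{B_{i+1}(x)}+u_x,\dots\big).
\]
If $u=0$, the factors are identical and equality holds. After $N$ steps we obtain
$Z(u)\le{\rm const}\,R_N^{|\Lambda_N|}=Z(0)$, as claimed.

The claim says that $\avg{e^{(\varphi,Au)}}^*_{\nu,N}\le e^{\frac12(u,Au)}$. Choose
$u_x=\ell_{j-1}^{-1}(L^{-2(j-1)}-\theta_N)^{-1}P_j(x)\,t$. Then
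$(\varphi,Au)=t\cdot\xi_j$. Also $(u,Au)\le2|t|^2$, because
$\theta_N\le\frac12L^{-2(j-1)}$ and $P_j(o)\le L^{-d(j-1)}$.
\end{proof}

\begin{corollary}
Along an admissible sequence,
\begin{equation}\label{eq:moments}
 \|\xi_j\|_8\le C,\qquad
 \limsup_{N\to\infty}\|X_j\|_8\le C,\qquad
 \|\eps_j^{1/4}X_j\|_8\le C'.
\end{equation}
The first and third bounds hold uniformly in $j\le N$, and the second holds for
each fixed $j$.
\end{corollary}

\begin{proof}
The first bound follows from Lemma~\ref{lem:GD}. Since
$\Phi_j=\Phi_N+\sum_{i=j+1}^N\ell_{i-1}\xi_i$, Minkowski's inequality and
Lemma~\ref{lem:zero} give
$\|X_j\|_8\le C+C'\ell_j^{-1}\eps_N^{-1/4}\ell_N$. The other two bounds follow,
because $\eps_j^{-1/4}\ell_j$ decreases to zero.
\end{proof}

\section{Comparison with a Gaussian chain}\label{sec:chain}

\subsection{A single step}

Fix $1\le j\le N$ and let $m=L^d$. Let $\zeta=(\zeta_1,\dots,\zeta_m)$ list the values
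of $P_j\varphi/\ell_{j-1}$ on the $(j-1)$-blocks of $\Lambda_j$, starting with
$\Lambda_{j-1}$. Thus $\zeta_1=\xi_j$ and $\sum_i\zeta_i=0$.

Take $a=a_N$ in \eqref{eq:H}, and integrate out $P_1\varphi,\dots,P_{j-1}\varphi$. In
the remaining density, $\zeta$ appears only in its own Gaussian weight and in the
$m$ factors $z_{j-1}$ that belong to $\Lambda_j$. So, given $X_j=y$, the conditional
expectation of a function $f$ of $\zeta$ is
\begin{equation}\label{eq:cond}
 \E_j^yf=\frac{\E_j[Wf]}{\E_jW},\qquad
 W=\prod_{i=1}^mF_{j-1}(\lambda y+\zeta_i).
\end{equation}
Here, under $\E_j$, the vector $\zeta$ is centred Gaussian with covariance
$\sigma_j^2(\delta_{ii'}-1/m)I_n$, where
\[
 \sigma_j^2=L^{-2(j-1)}\gamma_j(a_N)\le2 .
\]
The next proposition says that the weight $W$ can be dropped.

\begin{proposition}\label{prop:step}
There are numbers $\eta_{j,N}\in[0,1]$ such that, for every measurable
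$f:\R^n\times\R^n\to\R$ with $|f(y,\xi)|\le1+|\xi|^2$,
\begin{equation}\label{eq:step}
 \big|\avg{f(X_j,\xi_j)}_N-\avg{\E_jf(X_j,\zeta_1)}_N\big|\le C\eta_{j,N},
\end{equation}
where $\E_j$ acts on $\zeta_1$ only. They satisfy
\begin{equation}\label{eq:eta}
 \limsup_{N\to\infty}\eta_{j,N}\le C\eps_j,\qquad
 \lim_{j\to\infty}\sup_{N\ge j}\eta_{j,N}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$, write $f$ for $f(y,\zeta_1)$, and let $w=e^{-mV_{j-1}(\lambda y)}$. The
function $e^{-V_{j-1}}$ is bounded by $C$, so its gradient at $y'$ is at most
$C\eps_j(1+|y'|^3)$. With the bound on $K_{j-1}$ in \eqref{eq:F}, this gives
\[
 \big|F_{j-1}(\lambda y+\zeta_i)-e^{-V_{j-1}(\lambda y)}\big|
 \le C\eps_j(1+|y|^3)(1+|\zeta_i|^4).
\]
The $m$ factors of $W$ and of $w$ are all bounded by $C$. Hence
\[
 |W-w|\le C\eps_j(1+|y|^3)(1+|\zeta|^4).
\]
By \eqref{eq:cond},
\[
 w\,(\E_j^yf-\E_jf)=\E_j[(W-w)f]-\E_j[W-w]\,\E_j^yf .
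\]
Let $M(y)=\E_j^y(1+|\zeta_1|^2)$. The right-hand side is at most
$C\eps_j(1+|y|^3)M(y)$ in absolute value, and $w^{-1}\le Ce^{C_1\eps_j|y|^4}$ for
some $C_1=C_1(d,n,L)$. We also have the trivial bound
$|\E_j^yf-\E_jf|\le CM(y)$. Together, these give
\[
 |\E_j^yf-\E_jf|\le C\omega_j(y)M(y),\qquad
 \omega_j(y)=\min\big\{1,\ \eps_j(1+|y|^3)e^{C_1\eps_j|y|^4}\big\}.
\]
By Jensen's inequality and \eqref{eq:moments}, $\|M(X_j)\|_2\le C$. So the
Cauchy--Schwarz inequality proves \eqref{eq:step} with
$\eta_{j,N}=\|\omega_j(X_j)\|_2$.

Considering $\eps_j|y|^4\le1$ and $\eps_j|y|^4>1$ separately, we see that
$\omega_j(y)\le C\eps_j(1+|y|^4)$. The first statement in \eqref{eq:eta} then follows
from the second bound in \eqref{eq:moments}. For the second statement, let $R\ge1$
and split according to whether $\eps_j^{1/4}|X_j|\le R$. Markov's inequality and the
third bound in \eqref{eq:moments} give
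\[
 \eta_{j,N}\le2R^3e^{C_1R^4}\eps_j^{1/4}+(C'/R)^4 .
\]
Now let $j\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{The infinite-volume limit}

\begin{proposition}\label{prop:limit}
For each $x\in\Lambda_\infty$, the limit $G_\infty(x)=\lim_{N\to\infty}G_N(x)$ exists
and is the same for all admissible sequences.
\end{proposition}

\begin{proof}
We first show that the law $\pi_{j,N}$ of $X_j$ is close to a fixed Gaussian law when
$j$ is large. Let $\Gamma$ be the Markov kernel that sends $y$ to $\lambda y+\xi$,
where $\xi$ is centred Gaussian with covariance $(1-1/m)I_n$. Let $\pi$ be its
invariant Gaussian law. For a signed measure $\mu$, write
$\|\mu\|=\sup_{|u|\le1}|\int u\,d\mu|$.

Apply Proposition~\ref{prop:step} to $f(y,\xi)=u(\lambda y+\xi)$ with $|u|\le1$. Since
$\sigma_j\to1$ as $N\to\infty$, we obtain
$\limsup_N\|\pi_{j-1,N}-\pi_{j,N}\Gamma\|\le C\eps_j$. A Markov kernel does not
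increase the norm, so for every $r\ge1$,
\[
 \limsup_N\|\pi_{j,N}-\pi_{j+r,N}\Gamma^r\|\le Cr\eps_j .
\]
The measure $\Gamma^r(y,\cdot)$ is Gaussian with mean $\lambda^ry$, and its covariance
is at least $\frac12I_n$ and does not depend on $y$. Therefore
$\|\Gamma^r(y,\cdot)-\Gamma^r(y',\cdot)\|\le C\lambda^r|y-y'|$. Integrate $y$ against
$\pi_{j+r,N}$ and $y'$ against $\pi$, and use \eqref{eq:moments}. This gives
$\limsup_N\|\pi_{j+r,N}\Gamma^r-\pi\|\le C\lambda^r$. Altogether,
\begin{equation}\label{eq:TV}
 \limsup_N\|\pi_{j,N}-\pi\|\le\delta_j:=C\inf_{r\ge1}(r\eps_j+\lambda^r),
 \qquad \lim_{j\to\infty}\delta_j=0 .
\end{equation}

Next, let $f$ be a function of finitely many spins with $|f|\le1$, and take $j$ so
large that these spins lie in $\Lambda_j$. Conditioning on $X_j=y$ and on the spins
outside $\Lambda_j$ fixes $Q_N\varphi$ and every $P_i\varphi$ with $i>j$. The field in
$\Lambda_j$ then has density proportional to $e^{-H^\per_{\nu,j}}$ on the affine space
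of fields with average $\ell_jy$. So the conditional expectation of $f$ is a function
$\bar f_j(y,\nu)$ that depends on neither $N$ nor the boundary condition. It is
bounded by $1$, and it is continuous in $\nu$ by dominated convergence.

Since $\avg{f}_N=\int\bar f_j(y,\nu^{(N)})\,\pi_{j,N}(dy)$ and $\nu^{(N)}\to\nu_c$, it
follows from \eqref{eq:TV} and dominated convergence that
\[
 \limsup_N\Big|\avg{f}_N-\int\bar f_j(y,\nu_c)\,\pi(dy)\Big|\le\delta_j .
\]
The integral does not depend on the admissible sequence. Letting $j\to\infty$, we
conclude that $\avg{f}_N$ converges to a limit that does not depend on it either.

Finally, truncating $\varphi_o^{(1)}\varphi_x^{(1)}$ at $\pm R$ changes its expectation
by at most $\avg{|\varphi_o|^4}_N/R$, since $\varphi_x$ has the same law as
$\varphi_o=X_0$. By \eqref{eq:moments} this is at most $C'/R$. Let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

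The Gibbs measure is invariant under all permutations of $\Lambda_N$ that map blocks
to blocks. So the matrix $G(x,y)=\avg{\varphi_x^{(1)}\varphi_y^{(1)}}_N$ is a function
of $j_{xy}$. It is therefore a linear combination of $Q_0,\dots,Q_N$, or equivalently
of $P_1,\dots,P_N,Q_N$. We read off the coefficients from the $(o,o)$ entries of
$P_jGP_j$ and $Q_NGQ_N$, and find that
\begin{equation}
 G_N(x)=S_N+\sum_{j=1}^N\hat G_jP_j(x),\qquad
 \hat G_j=\frac{L^{2(j-1)}}{1-1/m}\,\avg{(\xi_j^{(1)})^2}_N .
\end{equation}
Proposition~\ref{prop:step} with $f=(\xi^{(1)})^2$ gives
$|\hat G_j-\gamma_j(a_N)|\le CL^{2j}\eta_{j,N}$. Also, $P_j(x)=0$ for $j<k$, and
$|P_j(x)|\le L^{-d(j-1)}$ for all $j$. Hence
$E_N(x)=G_N(x)-S_N-\C_{a_N,\le N}(x)$ obeys
\begin{equation}\label{eq:E}
 |E_N(x)|\le C\sum_{j=k\vee1}^N\ell_j^2\,\eta_{j,N}.
\end{equation}

Define $\alpha_\infty=G_\infty-\C_{0,\infty}$, with $G_\infty$ from
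Proposition~\ref{prop:limit}. For fixed $x$, we have $S_N\to0$ by
Lemma~\ref{lem:zero}, and $\C_{a_N,\le N}(x)\to\C_{0,\infty}(x)$ by
Lemma~\ref{lem:cov}(a,b). So $E_N(x)\to\alpha_\infty(x)$. Since $\eta_{j,N}\le1$, we
may take the $\limsup$ inside the sum in \eqref{eq:E}. By \eqref{eq:eta},
\[
 |\alpha_\infty(x)|\le C\sum_{j\ge k}\ell_j^2\eps_j\le C\eps_k\ell_k^2,
\]
which is \eqref{eq:alpha}. It follows from this and \eqref{eq:E} that
\[
 \ell_k^{-2}|E_N(x)-\alpha_\infty(x)|
 \le C\sup_{j\ge k\vee1}\,\sup_{N'\ge j}\eta_{j,N'}+C\eps_k .
\]
By \eqref{eq:eta}, the right-hand side tends to zero as $k\to\infty$. For each of the
finitely many $x$ with $k$ below a given bound, the left-hand side tends to zero as
$N\to\infty$. So it tends to zero uniformly in $x\in\Lambda_N$. \qed

\appendix
\section{Green function estimates: proof of Lemma~\ref{lem:cov}}\label{app:cov}

For $j\ge1$, the definition of $P_j$ gives
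\begin{equation}\label{eq:P}
 P_j(x)=\begin{cases}0&(j<k)\\ -L^{-dk}&(j=k)\\
 (1-L^{-d})L^{-d(j-1)}&(j>k).\end{cases}
\end{equation}

\noindent(a) Summing the geometric series, we get
\[
 \C_{0,\infty}(x)=\ell_k^2\Big(\frac{1-L^{-d}}{1-L^{-(d-2)}}-L^{-2}1_{k\ge1}\Big),
 \qquad t_N=\ell_N^2\,\frac{1-L^{-d}}{1-L^{-(d-2)}} .
\]

\noindent(b) For $j\le N$ we have
$|\gamma_j(a)-\gamma_j(a')|=|a-a'|\gamma_j(a)\gamma_j(a')\le4|a-a'|L^{4(j-1)}$. By
\eqref{eq:P}, and since $d\ge4$, the difference in (b) is at most
$C|a-a'|(N-k+1)L^{-(d-4)k}$. Now use $N-k+1\le L^{N-k}$ and
$L^{-(d-4)k}=L^{2k}\ell_k^2$.

\medskip\noindent(c) Put $\gamma_0=0$, $\gamma_j=\gamma_j(a)$ for $1\le j\le N$, and
$\gamma_{N+1}=(a+\theta_N)^{-1}$. Summation by parts gives
\[
 \C^*_{a,N}=\sum_{j=0}^N(\gamma_{j+1}-\gamma_j)Q_j .
\]
For $1\le j\le N+1$ we have $\gamma_j\ge(1+s)^{-1}L^{2(j-1)}$. For $1\le j\le N$ we
have $\gamma_j^{-1}-\gamma_{j+1}^{-1}\ge L^{-2(j-1)}-L^{-2j}\ge L^{-2j}$. So the
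coefficient of $Q_j$ is at least $c(1+s)^{-2}L^{2j}$ for every $j$. We keep only the
term $j=k$, for which $Q_k(x)=L^{-dk}$. \qed

\end{document}
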